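\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\WW}{{\mathcal W}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monodromy groups of Lyashko-Looijenga maps]
{The monodromy groups of the Lyashko-Looijenga maps
and the braid group action on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lyashko-Looijenga map sends a function in an unfolding to its
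critical values. For the simple and the simple elliptic singularities
it is a covering outside of the discriminant, with known fibers and
known covering transformations. We determine its monodromy group.
Apart from $A_1,A_2,A_3$ and $D_4$, this group contains the commutator
subgroup of the group of all permutations of a fiber which commute
with the covering transformations. The main step is a theorem on
arbitrary graphs: on all braid group orbits of connected graphs whose
rank modulo 2 is at least four, the pure braid group acts by
independent full alternating groups. This applies to the
Coxeter-Dynkin diagrams modulo 2 of isolated hypersurface
singularities of any modality. We also find the Galois group of the
problem of recovering a polynomial with critical points of given
multiplicities from its critical values.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

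\noindent
Three results are proved here. The first one concerns the action of
the braid group on graphs and applies to all isolated hypersurface
singularities. The second one builds on it and gives the monodromy
groups of the Lyashko-Looijenga maps of the simple and the simple
elliptic singularities. The third one gives the corresponding groups
for polynomials in one variable with degenerate critical points.

Let $f$ be an isolated hypersurface singularity with Milnor number
$\mu$. The {\it Lyashko-Looijenga map} $LL$ associates to a member of
a universal unfolding of $f$ its $\mu$ critical values. Looijenga
\cite{Lo74} and Lyashko showed that for a simple singularity, $LL$ is
a finite covering of the configuration space of $\mu$ points in $\C$.
Looijenga and Deligne \cite{De74} identified a fiber with the set $Y$
of distinguished bases up to signs. Jaworski \cite{Ja86} proved the
covering property for the simple elliptic singularities, and Hertling
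and Roucairol \cite{HR18} extended the description of the fiber to
them. There $Y$ is infinite.

The next question about a covering is that of its {\it monodromy
group}. Which permutations of $Y$ are induced by braids? For a simple
singularity, this asks for the Galois group of the equations which
determine a morsification from its critical values. Livshits
\cite{Li81} and Yu \cite{Yu99} computed for the simple singularities
a much smaller group which also goes by the name Galois group, namely
the group $C$ of covering transformations. For $E_8$ it has order 15,
while the covering has degree $37968750$.

The group $C$ gives an upper bound. The quotient $X=Y/C$ is the set
of Stokes matrices up to signs, and it has a finite number $N$ of
elements. Braids commute with $C$, so the monodromy group lies in the
wreath product $C^N\rtimes\Sym(N)$. Let $C^N_0\subset C^N$ consist of
the tuples whose product is in the commutator subgroup of $C$.
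Theorem \ref{t5.2} says that the monodromy group contains
\begin{equation}\label{1.1}
C^N_0\rtimes\Alt(N)
\end{equation}
for all simple and simple elliptic singularities other than
$A_1,A_2,A_3$ and $D_4$. For the simple ones, the image of the pure
braid group is equal to \eqref{1.1}. For example, the Galois group of
a morsification of $E_8$ over the field $\C(u_1,...,u_8)$ of its
critical values is
$$(\Z/15\Z)^{2531249}\rtimes\Alt(2531250).$$
For the simple elliptic singularities, $C$ is an extension of
$\textup{PSL}(2,\Z)$ by a finite group, and the monodromy group has
finite index in the infinite wreath product.

The analogous question for Hurwitz spaces has been studied since the
1970s. Cohen \cite{Co74}, Birman and Wajnryb \cite{BW85}, Kluitmann
\cite{Kl88}, and Eisenbud, Elkies, Harris and Speiser \cite{EEHS91}
considered the braid group action on tuples of transpositions. For
coverings of degree three and four one meets symplectic groups over
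$\F_3$. Roberts and Venkatesh \cite{RV15} obtained alternating or
symmetric monodromy for a large class of finite groups, provided that
the number of branch points is sufficiently large in terms of the
group. Their theorem does not reach distinguished bases, where the
number of branch points is only the rank of the lattice.

Theorem \ref{t3.1} needs no such hypothesis. A graph on
$\{1,...,\mu\}$ can be viewed as a Stokes matrix modulo 2, so the braid
group acts on the set of all graphs. Let $\Omega_1,...,\Omega_s$ be
the orbits of connected graphs whose adjacency matrices have rank at
least four over $\F_2$. Then the pure braid group induces on them the
group
\begin{equation}\label{1.2}
\Alt(\Omega_1)\times ...\times\Alt(\Omega_s).
\end{equation}
Neither a classification of the orbits nor their sizes are needed.
Corollary \ref{t3.4} is the consequence for an arbitrary singularity.
Corollary \ref{t5.3} is the consequence for generating tuples of
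reflections, of any length, in the Weyl groups of $E_6,E_7$ and $E_8$.

Thom \cite{Th65} showed that a polynomial in one variable can have
arbitrary critical values. Fix the multiplicities $m_1,...,m_r$ of
its critical points, so that the degree is $n=1+\sum m_i$. Then
$n^{r-1}$ normalized polynomials have given distinct critical values.
Theorem \ref{t6.1} determines the monodromy group on them for all
multiplicities with $r\geq 4$, and for all but two with $r=3$. No
critical point has to be simple.

We first prove primitivity and then apply a recognition theorem for
alternating groups. This plan goes back at least to Gilman
\cite{Gi77}, and a version of it is followed in \cite{RV15}. Our
proofs of primitivity are elementary. They use that $LL$ is branched
of the coprime orders 2 and 3 along the Maxwell stratum and the
caustic, or a substitute for this fact. The recognition theorems are
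due to Guest and Spiga \cite{GS17} and to Jones \cite{Jo14}. Through
them, our results depend on the classification of the finite simple
groups.

Section \ref{s2} collects notations and the results which we quote.
Section \ref{s3} treats graphs. Section \ref{s4} provides a criterion
for passing from $X$ to $Y$. The sections \ref{s5} and \ref{s6} apply
it to singularities and to polynomials.

\section{Braid groups, distinguished bases and permutation groups}\label{s2}

\subsection{Braid group actions}\label{s2.1}
The braid group $\Br_\mu$ has the standard generators
$\sigma_1,...,\sigma_{\mu-1}$, which are conjugate to one another.
For $j\leq\mu$, the subgroup $\Br_j$ is generated by
$\sigma_1,...,\sigma_{j-1}$. The pure braid group
$P_\mu\lhd\Br_\mu$ is generated by the elements
\begin{equation}\label{2.1}
\tau_{ij}=(\sigma_{j-2}\cdots\sigma_i)^{-1}\,\sigma_{j-1}^2\,
(\sigma_{j-2}\cdots\sigma_i),\qquad 1\leq i<j\leq\mu.
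\end{equation}
All our actions on tuples are left actions of the shape
\begin{equation}\label{2.2}
\sigma_i(...,v_i,v_{i+1},...)=(...,s_{v_i}(v_{i+1}),v_i,...),
\end{equation}
where $s_v$ is a reflection, a transvection or a conjugation. So
$\sigma_i$ shifts one entry unchanged to the right, and
$\sigma_i^{-1}$ shifts one entry unchanged to the left. We will often
use the following consequence. For any $I\subset\{1,...,j\}$, a braid
in $\Br_j$ which depends only on $I$ moves the entries $v_i$, $i\in I$,
unchanged to the first $|I|$ of the places $1,...,j$. Another one
moves them to the last $|I|$ of these places. For example, the braid
$\sigma_{j-2}\cdots\sigma_i$ in \eqref{2.1} puts $v_i$ next to $v_j$.

\subsection{Distinguished bases and the Lyashko-Looijenga map}\label{s2.2}
We refer to \cite{AGV88} for the following facts. After adding squares
of new variables, we can suppose that the intersection form $(\ ,\ )$
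on the Milnor lattice $Ml(f)$ is symmetric and that vanishing cycles
satisfy $(\delta,\delta)=2$. The Gram matrix of a distinguished basis
$(\delta_1,...,\delta_\mu)$ is $S+S^t$, where the {\it Stokes matrix}
$S$ is upper triangular with diagonal entries 1.

Let $Y$ be the set of distinguished bases up to the signs of the
$\delta_i$, and let $X$ be the set of their Stokes matrices up to the
same sign changes. With $s_\delta(v)=v-(\delta,v)\delta$, formula
\eqref{2.2} defines a transitive action of $\Br_\mu$ on $Y$ and on
$X$. A direct calculation gives for $y\in Y$
\begin{equation}\label{2.3}
\sigma_i^2y=y\ \textup{ if }S_{i,i+1}=0,\qquad
\sigma_i^3y=y\ \textup{ if }S_{i,i+1}=\pm1 .
\end{equation}
Let $G_\Z$ be the automorphism group of $Ml(f)$ with its Seifert form,
and put $C:=G_\Z/\{\pm\id\}$.

For a simple singularity, $LL$ is defined on the base $\C^\mu$ of the
polynomial universal unfolding. For a simple elliptic singularity, it
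is defined on the space $\C^{\mu-1}\times{\mathbb H}$ of
\cite[4.2]{HR18}, where the modulus runs through the upper half plane.

\begin{theorem}\label{t2.1}
\textup{(\cite{Lo74}, \cite{De74}, \cite{Ja86}; see
\cite[5.1, 5.2, Theorems 6.1, 6.2, 7.1, Corollary 7.3]{HR18})}
Let $f$ be simple or simple elliptic.

(a) $LL$ restricts to a covering of the configuration space of $\mu$
unordered points in $\C$. Its fiber with the monodromy action is
isomorphic to $Y$ with the braid group action.

(b) $C$ acts freely on $Y$ with quotient $X$. For a simple elliptic
singularity, $C$ is an extension of $\textup{PSL}(2,\Z)$ by a finite
group. The numbers $|C|$ and $N=|X|$ are as follows.
$$\begin{array}{l|cccccc}
 & A_\mu\ (\mu\geq2) & D_4 & D_\mu\ (\mu\geq5) & E_6 & E_7 & E_8\\ \hline
|C| & \mu+1 & 18 & 2(\mu-1) & 12 & 9 & 15\\
N & (\mu+1)^{\mu-2} & 9 & (\mu-1)^{\mu-1} & 3456 & 118098 & 2531250
\end{array}$$
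For $\widetilde E_6,\widetilde E_7,\widetilde E_8$ one has
$N=76545,\ 7168000,\ 593744256$.
\end{theorem}

If the critical values are ordered, $P_\mu$ takes the place of
$\Br_\mu$.

\subsection{Permutation groups}\label{s2.3}
A {\it block} of a transitive action is a nonempty subset which is
equal to or disjoint from each of its translates. So a group element
which fixes one point of a block stabilizes the block. The action is
{\it primitive} if all blocks are points or the whole set. A
{\it regular cycle} of a permutation is a cycle whose length is the
order of the permutation.

\begin{theorem}\label{t2.2}
Let $G$ be a primitive permutation group on a finite set $\Omega$.

(a) \textup{\cite[Theorem 1.1]{GS17}} Suppose that some element of $G$
has no regular cycle. Then there are $k\geq1$, $l\geq 1$ and $m\geq5$
such that $\Omega=\Lambda^l$, where $\Lambda$ is the set of
$k$-subsets of $\{1,...,m\}$, and
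$\Alt(m)^l\subset G\subset\Sym(m)\wr\Sym(l)$ in the product action.

(b) \textup{(Jordan \cite[Theorem 13.1]{Wi64})} Suppose that a
subgroup of $G$ is transitive on a subset $O$ with $1<|O|<|\Omega|$
and fixes all other points. Then $G$ is 2-transitive.

(c) \textup{(Jordan \cite[Theorem 13.3]{Wi64}, Jones \cite{Jo14})}
Suppose that $G$ contains a 3-cycle, or a nontrivial cycle with at
least three fixed points. Then $G\supset\Alt(\Omega)$.
\end{theorem}

\section{The braid group action on graphs}\label{s3}

\noindent
We identify a simple graph on $\{1,...,\mu\}$ with its adjacency
matrix $A=(a_{ij})$ over $\F_2$. Its {\it rank} is the rank of this
matrix. Write $a_{ij}=\langle v_i,v_j\rangle$ for a tuple
$(v_1,...,v_\mu)$ in an $\F_2$-vector space with an alternating form.
Formula \eqref{2.2} with $s_v(w)=w+\langle v,w\rangle v$ defines an
action of $\Br_\mu$ on such tuples, and it descends to their Gram
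matrices. So $\Br_\mu$ acts on the set of graphs.

The span of a tuple is invariant, and so is the rank. A splitting of a
tuple into two nonempty orthogonal parts survives each
$\sigma_i^{\pm1}$. Therefore connectedness is invariant, too.

\begin{theorem}\label{t3.1}
Let $\Omega_1,...,\Omega_s$ be the $\Br_\mu$-orbits of connected
graphs of rank at least four. The image of $P_\mu$ in
$\prod_k\Sym(\Omega_k)$ is $\prod_k\Alt(\Omega_k)$.
\end{theorem}

The proof comes after a lemma and a proposition.

\begin{lemma}\label{t3.2}
Let $A$ be a connected graph with $\mu\geq3$ vertices.

(a) If $a_{i,i+1}=0$, then $\sigma_i^2A=A$. If $a_{i,i+1}=1$, then
$\sigma_i^3A=A\neq\sigma_iA$.

(b) $\tau_{ij}A\neq A$ if and only if $a_{ij}=1$.

(c) If $A$ has rank at least four, then its orbit contains a graph in
which $a_{12}=0$ and the first two rows are different. This graph is
moved by $\sigma_1$.
\end{lemma}

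{\bf Proof:}
(a) Write $(v,w)=(v_i,v_{i+1})$. If $\langle v,w\rangle=0$, then
$\sigma_i$ exchanges $v$ and $w$. Otherwise it acts by
\begin{equation}\label{3.1}
(v,w)\mapsto(v+w,v)\mapsto(w,v+w)\mapsto(v,w).
\end{equation}
By connectedness, some other entry $u$ has
$(\alpha,\beta):=(\langle v,u\rangle,\langle w,u\rangle)\neq(0,0)$.
This pair is changed by $\sigma_i$ to the different pair
$(\alpha+\beta,\alpha)$.

(b) This follows from (a) and \eqref{2.1}.

(c) The rows $i$ and $j$ differ if and only if $v_i+v_j$ is not
orthogonal to the span of the tuple. This property is kept when $v_i$
and $v_j$ are moved to the first two places. So it suffices to find in
the orbit a graph with two non-adjacent vertices whose rows differ.

Suppose that $A$ has no such vertices. Then two vertices are adjacent
precisely if their rows differ. There are at least four different
rows, so there are four pairwise adjacent vertices. Move them to the
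first four places and apply $\sigma_1$. The new tuple starts with
$(v_1+v_2,v_1,v_3,v_4)$. Its first and third entries are orthogonal,
and they have different products with $v_4$.
\hfill$\Box$

\begin{proposition}\label{t3.3}
$\Br_\mu$ acts primitively on every orbit $\Omega$ of connected graphs.
\end{proposition}

{\bf Proof:}
Call a block {\it $j$-stable} if it is stabilized by $\Br_j$ and
contains a graph whose restriction to $\{1,...,j\}$ is connected.
Let $\Delta$ be a block with at least two elements. We show for
$j=2,...,\mu$ that some translate of $\Delta$ is $j$-stable. For
$j=\mu$ this gives $\Delta=\Omega$.

Two graphs in $\Delta$ differ in some entry. After translating
$\Delta$, they differ in the entry $a_{12}$. By lemma \ref{t3.2} (a),
one of them is fixed by $\sigma_1^2$ and the other one by
$\sigma_1^3$. So $\sigma_1$ stabilizes $\Delta$, and $\Delta$ is
2-stable.

Now let $\Delta$ be $j$-stable with $2\leq j<\mu$, and let
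$A\in\Delta$ be connected on $\{1,...,j\}$. Some vertex $k>j$ is
adjacent to a vertex $i\leq j$. The braid
$\sigma_{j+1}^{-1}\cdots\sigma_{k-1}^{-1}$ commutes with $\Br_j$ and
moves $v_k$ to the place $j+1$. After translating by it, we can suppose
$k=j+1$. Then $A$ is connected on $\{1,...,j+1\}$.

The vertex $i$ has a neighbor $i'\leq j$. A braid in $\Br_j$ moves
$v_i$ and $v_{i'}$ to the places $j-1$ and $j$, in some order. Thus
$\Delta$ contains the graph of a tuple with entries $v,w,u$ at the
places $j-1,j,j+1$, where $\langle v,w\rangle=1$ and $u$ is not
orthogonal to both $v$ and $w$.

By \eqref{3.1}, the powers of $\sigma_{j-1}\in\Br_j$ put each of
$w,v,v+w$ at the place $j$. The products of these three vectors with
$u$ take both values 0 and 1. So $\Delta$ contains a graph which is
fixed by $\sigma_j^2$ and a graph which is fixed by $\sigma_j^3$.
Therefore $\sigma_j$ stabilizes $\Delta$, and $\Delta$ is
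$(j+1)$-stable.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1}:}
First consider a single orbit $\Omega$. Let $G$ be the image of
$\Br_\mu$ in $\Sym(\Omega)$, and let $g$ be the image of $\sigma_1$.
By lemma \ref{t3.2},
\begin{equation}\label{3.2}
g^2\neq1,\quad g^3\neq1,\quad
\textup{each point is fixed by }g^2\textup{ or by }g^3 .
\end{equation}
So $g$ has order 6 and no regular cycle. By proposition \ref{t3.3},
theorem \ref{t2.2} (a) applies. Taking complements, we can suppose
$k\leq m/2$. We claim $l=k=1$.

Suppose $l\geq2$. The group $G$ is primitive, so it is not contained
in $\Sym(m)^l$. It is generated by conjugates of $g$, so $g$ permutes
the $l$ coordinates nontrivially. Write $\{g^2,g^3\}=\{h,h'\}$, where
$h$ permutes them nontrivially. The fixed points of $h$ satisfy an
equation
\begin{equation}\label{3.3}
x_{j'}=\pi(x_j)\quad\textup{with }j\neq j'\textup{ and }
\pi\in\Sym(\Lambda).
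\end{equation}
So $h$ fixes at most one fifth of $\Omega$. If $h'$ permuted the
coordinates nontrivially as well, this would contradict \eqref{3.2}.
Hence $h'\in\Sym(m)^l$, and $h'$ moves every point of some set
$\{x\,|\,x_i=\lambda\}$. By \eqref{3.2}, all points of this set satisfy
\eqref{3.3}. That is impossible, because $x_j$ or $x_{j'}$ can be
varied alone within the set. Thus $l=1$.

Suppose $k\geq2$, so that $2\leq k\leq m-2$. Choose
$i,j\in\{1,...,m\}$ with $g^2(i)\neq i$ and $g^3(j)\neq j$. Whether or
not the pairs $\{i,g^2(i)\}$ and $\{j,g^3(j)\}$ meet, some $k$-subset
contains exactly one element of each. It is moved by $g^2$ and by
$g^3$, contrary to \eqref{3.2}.

We have proved $G\supset\Alt(\Omega)$ and $|\Omega|\geq5$. The image
of $P_\mu$ is the normal subgroup generated by $g^2$, which has
order 3. So it is $\Alt(\Omega)$.

It remains to compare different orbits. Surjections from one group
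onto finitely many nonabelian simple groups combine to a surjection
onto their product if their kernels are pairwise different. So suppose
that $P_\mu$ has the same kernel on two orbits $\Omega$ and $\Omega'$.
We obtain an isomorphism $\Alt(\Omega)\to\Alt(\Omega')$.

This isomorphism is induced by a bijection $\Omega\to\Omega'$. That is
automatic if $|\Omega|\neq6$. If $|\Omega|=6$, it holds because
$\sigma_1^2$ is then a 3-cycle on both sets, by \eqref{3.2}. The
bijection commutes with all $\tau_{ij}$. By lemma \ref{t3.2} (b), it
preserves all entries $a_{ij}$. Hence $\Omega=\Omega'$.
\hfill$\Box$

\bigskip
The {\it graph} of a tuple of vectors of square 2 in an integral
lattice is its Gram matrix modulo 2. For a distinguished basis, this
is its Coxeter-Dynkin diagram modulo 2. Passing to the graph commutes
with the braid group actions.

\begin{corollary}\label{t3.4}
Let $f$ be an isolated hypersurface singularity which is not of type
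$D_4$, and let $\Omega(f)$ be the set of graphs of its distinguished
bases. Then $P_\mu$ acts on $\Omega(f)$ as the group $\Alt(\Omega(f))$.
If $f$ is also not of type $A_1,A_2$ or $A_3$, then $\Omega(f)$ is one
of the orbits in theorem \ref{t3.1}.
\end{corollary}

{\bf Proof:}
$\Omega(f)$ is one orbit. The group generated by the reflections
$s_{\delta_i}$ is transitive on the vanishing cycles up to sign
\cite[ch.~3]{AGV88}. If the graph were disconnected, $Ml(f)/2Ml(f)$
would be the direct sum of two invariant subspaces, each spanned by
some of the $\delta_i$. This contradicts the transitivity. So the graph
is connected.

Every singularity other than $A_1,A_2,A_3$ and $D_4$ deforms to $A_4$
\cite[ch.~15]{AGV85}. Then $Ml(f)$ contains the root lattice $A_4$,
whose determinant 5 is odd. So the rank is at least four, and theorem
\ref{t3.1} applies.

For $A_1$ and $A_2$ there is only one graph. On three vertices there
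are four connected graphs. By lemma \ref{t3.2}, the $\tau_{ij}$ act on
them as 3-cycles with different supports. So they generate $\Alt(4)$.
\hfill$\Box$

\section{Subgroups of wreath products}\label{s4}

\noindent
In this section, $C$ is any group which acts freely on a set $Y$, such
that $X=Y/C$ has a finite number $N\geq5$ of elements. The $C$-orbits
are called {\it fibers}. Let $\WW$ be the group of permutations of $Y$
which commute with $C$. A choice of one base point in each fiber gives
an isomorphism $\WW\cong C^N\rtimes\Sym(N)$.

Let $C'$ be the commutator subgroup of $C$. Multiplying the entries in
$C^N$ defines a homomorphism
\begin{equation}\label{4.1}
\WW\to (C/C')\times\Sym(N),
\end{equation}
which does not depend on the base points. Its kernel is $C^N_0$. We put
$\WW^+:=C^N_0\rtimes\Alt(N)$. An element of $\WW$ with a fixed point
fixes the whole fiber of this point.

\begin{lemma}\label{t4.1}
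Let $G\subset\WW$ be transitive on $Y$ and be generated by elements
with fixed points. Then every normal subgroup of $G$ which is
transitive on $X$ is transitive on $Y$.
\end{lemma}

{\bf Proof:}
An orbit of the normal subgroup is a block which meets every fiber.
So it is stabilized by all elements of $G$ with fixed points, and hence
by $G$.
\hfill$\Box$

\begin{proposition}\label{t4.2}
Let $G$ be as in lemma \ref{t4.1}, and suppose that its image in
$\Sym(N)$ contains $\Alt(N)$. If $N\leq6$, suppose also that $C$ is
abelian and that some element of $G$ induces a 3-cycle on $X$ and fixes
the other fibers pointwise. Then $G\supset\WW^+$.
\end{proposition}

{\bf Proof:}
Put $K:=G\cap C^N$. It suffices to show $K\supset C^N_0$, because the
image of $G$ under \eqref{4.1} has the commutator subgroup $\Alt(N)$.
For a normal subgroup $U\lhd C$, the hypotheses are inherited by the
action on $Y/U$, and $K$ is then replaced by its image in $(C/U)^N$.
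We call this {\it dividing by $U$}.

\medskip
{\it Step 1: The case of an abelian group $C$.} We write $C$
additively. The group $K$ is invariant under even permutations of the
coordinates. Put
$$U:=\{c\in C\,|\,(c,-c,0,...,0)\in K\}.$$
We have to show $U=C$. For $k\in K$, the element $k'=k-(1\,2\,3)k$ is
supported at the places $1,2,3$, and its first entry is $k_1-k_3$. The
element $k'-(1\,4\,5)k'$ has the entries $\pm(k_1-k_3)$ at the places
1 and 4, and zeros elsewhere. So all differences of entries of $k$ lie
in $U$. After dividing by $U$, the group $K$ consists of constant
tuples, and we have to show $C=0$.

Let $G^+\subset G$ be the preimage of $\Alt(N)$. An element of $G^+$
which preserves two given fibers acts on each of them by a translation.
The difference of the two translations is a homomorphism to $C$. It
vanishes on $K$, so it factors through $\Alt(N-2)$. For $N\geq7$ it is
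zero because $\Alt(N-2)$ is perfect. For $N\leq6$ it is zero because
the conjugates of the element in the hypothesis induce all 3-cycles.

Choose a $C$-equivariant bijection between two fibers. We have just
seen that it is invariant under their common stabilizer in $G^+$.
Therefore it extends to a $G^+$-invariant family of $C$-equivariant
bijections $\phi_{x'x}:Y_x\to Y_{x'}$ for all $x\neq x'$ in $X$. For
distinct $x,x',x''$ we have
$$\phi_{x''x'}\circ\phi_{x'x}=\phi_{x''x}+c$$
with some $c\in C$. As $\Alt(N)$ is 3-transitive, $c$ does not depend
on the triple. Subtracting $c$ from all $\phi_{x'x}$, we can suppose
$c=0$. Then also $\phi_{xx'}\circ\phi_{x'x}=\id$, as one sees by
composing with $\phi_{x''x}$.

So these bijections identify $Y$ with $X\times C$, and $G^+$ acts on
the second factor by translations. The commutator subgroup of $G^+$ is
normal in $G$, is transitive on $X$ and preserves $X\times\{0\}$.
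Lemma \ref{t4.1} gives $C=0$.

\medskip
From now on, $C$ is arbitrary and $N\geq7$.

\medskip
{\it Step 2: $K$ projects onto each factor $C$.} The stabilizer in $G$
of a fiber is transitive on this fiber and normalizes $K$. So the
projection $U$ of $K$ is normal in $C$, and it is the same for all
factors. After dividing by $U$, the group $G$ is $\Alt(N)$ or
$\Sym(N)$. The stabilizer of a point of $Y$ is normal in the stabilizer
of its fiber. It is nontrivial because its conjugates generate $G$. So
it contains $\Alt(N-1)$. By lemma \ref{t4.1}, $\Alt(N)$ is transitive
on $Y$. Hence $|Y|\leq N$, and $C$ has become trivial.

\medskip
{\it Step 3: $K$ projects onto each product of two factors.} Put
$$U:=\{k_2\,|\,k\in K,\ k_1=1\}.$$
This group is normal in $C$ by step 2. By 2-transitivity, any ordered
pair of places gives the same group. We have to show $U=C$. After
dividing by $U$, each projection $K\to C$ is an isomorphism.

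If $g\in G$ fixes a fiber pointwise and $k\in K$, then $[g,k]\in K$ is
trivial on this fiber, so it is trivial. Such elements $g$ generate
$G$. Thus $K$ is central in $G$, and $C\cong K$ is abelian. Step 1
gives $K\supset C_0^N$. As the projections are injective, $C$ has
become trivial.

\medskip
{\it Step 4.} We use a commutator argument which is familiar for
subdirect products, compare \cite{BM09}. For $j\geq2$, the subgroup
$K_j:=\{k\in K\,|\,k_j=1\}$ is normal in $K$, and by step 3 it projects
onto the first factor. The iterated commutator
$[...[K_2,K_3],...,K_N]$ lies in the first factor, and there it is the
$(N-1)$-th term $U$ of the lower central series of $C$. So
$U^N\subset K$. After dividing by $U$, the group $C$ is nilpotent.

Step 1 for $Y/C'$ gives
\begin{equation}\label{4.2}
K\cdot(C')^N\supset C^N_0 .
\end{equation}
So the projection of $K$ to any $N-1$ factors is surjective modulo the
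commutator subgroup. By nilpotency it is surjective. Therefore $K$
contains for any $c,d\in C$ elements $(c,*,1,...,1)$ and
$(d,1,*,1,...,1)$. Their commutator is $([c,d],1,...,1)$. Hence
$(C')^N\subset K$, and \eqref{4.2} completes the proof.
\hfill$\Box$

\section{The monodromy groups for the simple and the simple elliptic
singularities}\label{s5}

\noindent
For these singularities, nothing is lost when a Stokes matrix is
reduced modulo 2. In case (i) of the next lemma, the argument with
chordless cycles is known, see \cite{BGZ06}.

\begin{lemma}\label{t5.1}
Consider two $\mu$-tuples of vectors of square 2 in positive definite
integral lattices. Suppose that they have the same graph, and that

(i) both are linearly independent, or

(ii) both generate a root lattice $E_6$, $E_7$ or $E_8$.

\noindent
Then their Gram matrices agree after sign changes of the vectors.
\end{lemma}

{\bf Proof:}
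Let $(\alpha_1,...,\alpha_\mu)$ be one of the tuples. We recover its
Gram matrix from the graph. The nonzero vectors in the dual lattices of
$E_6,E_7,E_8$ have squares at least $\frac43,\frac32,2$. So in case
(ii), the half of a vector of square 4 is not in the dual lattice. This
means:
\begin{equation}\label{5.1}
\textup{a vector of square 4 has an odd product with some }\alpha_k .
\end{equation}

Let $i\neq j$. If $(\alpha_i,\alpha_j)$ is even, then it is 0 or
$\alpha_i=\pm\alpha_j$. The second possibility occurs only in case
(ii). By \eqref{5.1} for $\alpha_i+\alpha_j$, it occurs there precisely
if the rows $i$ and $j$ of the graph are equal. So the graph shows
which vectors are repeated up to sign, and we can delete the
repetitions. Then all $(\alpha_i,\alpha_j)$ with $i\neq j$ are in
$\{0,\pm1\}$, and only their signs remain to be found.

Consider a chordless cycle in the graph. Change the signs of its
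vectors so that all edges of the cycle but one carry the product $-1$.
Let $\varepsilon=\pm1$ be the product on the last edge. The sum of the
vectors of the cycle has square $2+2\varepsilon$. In case (i) this
forces $\varepsilon=1$. In case (ii), \eqref{5.1} shows that
$\varepsilon=-1$ if and only if the corresponding rows of the graph add
up to zero.

So the graph determines the product of the signs along each chordless
cycle. These cycles generate the cycle space of the graph over $\F_2$.
Two sign patterns with the same products along all cycles differ by
sign changes at the vertices.
\hfill$\Box$

\begin{theorem}\label{t5.2}
Let $f$ be a simple singularity other than $A_1,A_2,A_3,D_4$, or a
simple elliptic singularity. Let $Y,X,C$ and $N$ be as in theorem
\ref{t2.1}.

(a) $P_\mu$ acts on the set $X$ of Stokes matrices up to signs as the
group $\Alt(N)$.

(b) The image of $P_\mu$ in $\WW\cong C^N\rtimes\Sym(N)$ is generated by
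$\WW^+=C^N_0\rtimes\Alt(N)$ and the image of $\sigma_1^2$. The
monodromy group of $LL$ is generated by $\WW^+$ and the image of
$\sigma_1$. Both groups have finite index in $\WW$.

(c) If $f$ is simple, then the image of $P_\mu$ is equal to $\WW^+$,
and it has index at most 2 in the monodromy group of $LL$.
\end{theorem}

{\bf Proof:}
(a) If $f$ is simple, $Ml(f)$ is positive definite. If $f$ is of type
$\widetilde E_k$, it is positive semidefinite, and its quotient by the
radical is the root lattice $E_k$ \cite{AGV88}. By lemma \ref{t5.1},
the equivariant map $X\to\Omega(f)$ is a bijection. Corollary
\ref{t3.4} gives the claim.

(b) Lemma \ref{t3.2} (c) provides a distinguished basis such that
$S_{12}$ is even and the first two rows of the graph differ. Then
$S_{12}=0$, because otherwise $\delta_1+\delta_2$ or
$\delta_1-\delta_2$ would lie in the radical. As the graph has an edge,
there is also a distinguished basis with $S_{12}=\pm1$.

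By \eqref{2.3}, both $\sigma_1^2$ and $\sigma_1^3$ have fixed points in
$Y$. Their conjugates generate $\Br_\mu$. By (a) and lemma \ref{t4.1},
$P_\mu$ is transitive on $Y$. It is generated by conjugates of
$\sigma_1^2$, and $N\geq25$. So proposition \ref{t4.2} shows that its
image contains $\WW^+$.

The quotient $\WW/\WW^+\cong(C/C')\times\{\pm1\}$ is abelian, so
conjugate braids have the same image in it. It is finite by theorem
\ref{t2.1} (b). This proves (b).

(c) Here $S_{12}\in\{0,\pm1\}$ for all distinguished bases. By
\eqref{2.3} and lemma \ref{t3.2} (a), the braid $\sigma_1^2$ has order
3 on $Y$. It fixes the fibers with $S_{12}=0$ pointwise and moves all
other fibers. So it preserves a suitable system of base points, and it
permutes them evenly. Therefore its image lies in $\WW^+$. Now (c)
follows from (b).
\hfill$\Box$

\begin{corollary}\label{t5.3}
Let $W$ be the Weyl group of $E_6$, $E_7$ or $E_8$, and let $\mu$ be
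arbitrary. Consider the $\mu$-tuples of reflections which generate $W$,
up to simultaneous conjugation. On each $\Br_\mu$-orbit of them,
$P_\mu$ acts as the alternating group.
\end{corollary}

{\bf Proof:}
Choose a root for each reflection in a tuple. These roots span a
$W$-invariant sublattice, so they generate the root lattice. This
lattice contains $A_4$, so their graph has rank at least four.

Suppose that the tuple splits into two nonempty parts with even
products between them. A root which occurred up to sign in both parts
would have even products with the whole lattice, which is impossible.
So the parts are orthogonal, contrary to the irreducibility of $W$.
Hence the graph is connected.

The isometry group of the root lattice is $\pm W$. By lemma \ref{t5.1},
the graph determines the tuple of reflections up to conjugation. Now
theorem \ref{t3.1} applies.
\hfill$\Box$

\begin{remark}\label{t5.4}
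The singularity $D_4$ is a true exception. In a connected graph of rank
two, non-adjacent vertices have equal rows. So all $\sigma_i^3$ act
trivially on its orbit. The nine graphs of $D_4$ have rank two, and the
quotient of $\Br_4$ by the relations $\sigma_i^3=1$ has order 648
\cite{Cox59}. This is smaller than $|\Alt(9)|$. The connected graphs of
rank two correspond to tuples of transpositions in $\Sym(3)$, which are
the subject of \cite{Co74} and \cite{BW85}.
\end{remark}

\section{Polynomials with critical points of given multiplicities}\label{s6}

\noindent
Fix ${\bf m}=(m_1,...,m_r)\in\Z_{\geq1}^r$ with $r\geq2$, and put
$n:=1+\sum m_i$. Consider the polynomials $p$ with marked critical
points $z_1,...,z_r$ such that
$$p'(x)=n\prod_{i=1}^r(x-z_i)^{m_i},\qquad\sum_{i=1}^r m_iz_i=0 .$$
They form an affine space of dimension $r$. Its Lyashko-Looijenga map
is $LL_{\bf m}(p)=(p(z_1),...,p(z_r))$.

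The following facts are classical, see \cite{GJ92} and
\cite[ch.~5]{LZ04}. Above the tuples of distinct values, $LL_{\bf m}$
is a covering of degree $n^{r-1}$. Fix an $n$-cycle $c\in\Sym(n)$. The
fiber is
$$Y_{\bf m}=\{(c_1,...,c_r)\,|\,c_i\textup{ is an }(m_i+1)
\textup{-cycle in }\Sym(n),\ c_1\cdots c_r=c\},$$
and $P_r$ acts by \eqref{2.2} with $s_a(b)=aba^{-1}$. The action is
transitive because the total space is connected. The substitutions
$x\mapsto\zeta x$ with $\zeta^n=1$ act by conjugation with the group
$C:=\langle c\rangle\cong\Z/n\Z$. We will see that this action is free.
So $X_{\bf m}:=Y_{\bf m}/C$ has $N=n^{r-2}$ elements.

\begin{theorem}\label{t6.1}
Suppose that $r\geq3$ and that ${\bf m}$ is not a permutation of
$(1,1,1)$ or $(1,2,2)$. The monodromy group of $LL_{\bf m}$ is
$$C^N_0\rtimes\Alt(N)$$
if all $m_i$ have the same parity, or if $r\geq4$ and $n$ is even. In
all other cases it is $C^N_0\rtimes\Sym(N)$. Here
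$C^N_0\cong(\Z/n\Z)^{N-1}$.
\end{theorem}

For $r=3$, the induced group on $X_{\bf m}$ is generated by three
cycles, and such groups were considered by Liu and Osserman
\cite{LO08}. The proof of the theorem occupies the rest of this section.

\subsection{Tuples of cycles}\label{s6.1}
For a tuple in $Y_{\bf m}$, join each $c_i$ to the points of its
support. The resulting graph is connected and has $n+r$ vertices and
$n+r-1$ edges. So it is a tree.

We say that two cycles {\it meet} if their supports do, and we call a
subfamily of the tuple {\it connected} if it is connected for this
relation. The tree shows that two cycles meet in at most one point. It
also shows that the product of a connected subfamily is one cycle on
the union of its supports, and that any other $c_j$ has at most one
point in this union.

A power of $c$ which fixes the tuple fixes the common point of two
cycles which meet. So $C$ acts freely. For $r=2$ it acts simply
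transitively, because $|Y_{\bf m}|=n$.

A braid in $\Br_r$ maps $Y_{\bf m}$ to the corresponding set for a
permutation of ${\bf m}$. It commutes with $C$ and normalizes $P_r$.
So we are free to reorder ${\bf m}$, and we can translate blocks by
arbitrary braids.

\begin{lemma}\label{t6.2}
Let $r\geq3$. The braid $\tau_{ij}$ fixes all tuples in which $c_i$ and
$c_j$ do not meet, and such tuples exist. Its other cycles in
$Y_{\bf m}$ have length $m_i+m_j+1$ and map injectively to $X_{\bf m}$.
Their images are $n^{r-3}$ cycles in $X_{\bf m}$.
\end{lemma}

{\bf Proof:}
By \eqref{2.1} we can suppose $j=i+1$. Then $\tau_{ij}$ conjugates
$c_i$ and $c_j$ by $g=c_ic_j$. If they do not meet, nothing changes.

If they meet, {\it merge} them, that is, replace them by the cycle $g$
of length $m_i+m_j+1$. By the case $r=2$, the group $\langle g\rangle$
acts simply transitively on the tuples with a given merged tuple. The
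group $C$ acts freely on the merged tuples, with $n^{r-3}$ orbits.
This gives the statements on the cycles. Finally,
$(m_i+m_j+1)n^{r-3}<N$, so fixed tuples exist.
\hfill$\Box$

\begin{lemma}\label{t6.3}
Let $y,y'\in Y_{\bf m}$. Suppose for all $b\in\Br_r$ and all $i<j$ that
the $i$-th and $j$-th cycles of $by$ meet if and only if those of $by'$
meet. Then $y$ and $y'$ lie in the same $C$-orbit.
\end{lemma}

{\bf Proof:}
We use induction on $r$. For $r=2$ there is only one orbit. Let
$r\geq3$. After applying a braid, the first two cycles $c_1,c_2$ of $y$
meet. Then so do those of $y'$. Merge them in both tuples.

A braid on $r-1$ strands lifts to $\Br_r$ by doubling the first strand.
The lift conjugates the two cycles on the doubled strand
simultaneously, and the support of their product is the union of their
supports. So the merged tuples satisfy the hypothesis. By induction we
can suppose that they are equal. Then $y'=\sigma_1^{2k}y$ for some $k$.

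Put $g=c_1c_2$. Some $c_j$ with $j\geq3$ meets $g$ in exactly one point
$a$. The hypothesis for $b=\sigma_1^{2l}$ says for $i=1,2$ and all $l$
$$a\in g^l(\supp c_i)\iff a\in g^{l+k}(\supp c_i).$$
The points $g^{-l}(a)$ exhaust $\supp g$. So $g^k$ preserves
$\supp c_1$ and $\supp c_2$, and it fixes their common point. Hence
$g^k=1$ and $y'=y$.
\hfill$\Box$

\begin{proposition}\label{t6.4}
$P_r$ acts primitively on $X_{\bf m}$.
\end{proposition}

{\bf Proof:}
The argument is parallel to the one for proposition \ref{t3.3}. Now a
block is called $j$-stable if it is stabilized by $P_j$ and contains the
class of a tuple whose first $j$ cycles are connected.

Let $\Delta$ be a block with at least two elements. By lemma
\ref{t6.3}, a translate of it contains one class in which $c_1$ and
$c_2$ meet and one class in which they do not meet. The second class is
fixed by $\tau_{12}$. So this translate is 2-stable.

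Let $\Delta$ be $j$-stable with $2\leq j<r$, and choose a tuple as in
the definition. Then $g=c_1\cdots c_j$ is a cycle, and some later cycle
meets it in exactly one point $a$. Translating by a braid which commutes
with $P_j$, we can suppose that this later cycle is $c_{j+1}$.

The full twist in $P_j$ conjugates $c_1,...,c_j$ by $g$. For each
$i\leq j$, the set $\supp c_i$ is a proper subset of $\supp g$. So some
power of the full twist moves it away from $a$. The resulting class
lies in $\Delta$ and is fixed by $\tau_{i,j+1}$. Therefore all
$\tau_{i,j+1}$ stabilize $\Delta$, and $\Delta$ is $(j+1)$-stable.
Finally, an $r$-stable block is the whole set.
\hfill$\Box$

\subsection{Proof of theorem \ref{t6.1}}\label{s6.2}
Let $G_{\bf m}\subset\WW$ be the monodromy group, and let
$\overline G_{\bf m}$ be its image in $\Sym(X_{\bf m})$. We claim
\begin{equation}\label{6.1}
G_{\bf m}\supset\WW^+ .
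\end{equation}

This implies the theorem. Indeed, by lemma \ref{t6.2} each $\tau_{ij}$
preserves a suitable system of base points. So its image in $C$ under
\eqref{4.1} is trivial. It is odd on $X_{\bf m}$ if and only if
$(m_i+m_j)n^{r-3}$ is odd.

For \eqref{6.1} it suffices to show
$\overline G_{\bf m}\supset\Alt(N)$. Then proposition \ref{t4.2}
applies, because the $\tau_{ij}$ have fixed points. The only cases with
$N\leq6$ are ${\bf m}=(1,1,2)$ and $(1,1,3)$, up to order, and there
$\tau_{12}$ provides the required 3-cycle. We proceed by induction on
$r$.

\medskip
{\bf The case $r=3$:} The group $\overline G_{\bf m}$ is primitive of
degree $n$. For $\{i,j,k\}=\{1,2,3\}$ it contains a cycle of length
$m_i+m_j+1$ with $m_k$ fixed points. Theorem \ref{t2.2} (c) applies if
some $m_k\geq3$ or if ${\bf m}=(1,1,2)$. In the remaining case
${\bf m}=(2,2,2)$, the group has degree 7 and contains a 5-cycle. The
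transitive groups of degree 7 which do not contain $\Alt(7)$ have
orders dividing 168. So this case is settled, too.

\medskip
{\bf The case ${\bf m}=(1,1,1,1)$:} Associate to a transposition
$(a\,b)$ the vector $e_a+e_b\in\F_2^5$. The four vectors of a tuple
span the space of vectors of even weight. The standard bilinear form is
alternating and nondegenerate on this space. We obtain an equivariant
map from $X_{\bf m}$ onto an orbit of connected graphs of rank four.
It is not constant, so it is bijective by proposition \ref{t6.4}.
Theorem \ref{t3.1} gives $\overline G_{\bf m}=\Alt(25)$.

\medskip
{\bf The other cases with $r\geq4$:} We can order ${\bf m}$ so that
${\bf m}':=(m_1,...,m_{r-1})$ satisfies the hypothesis of the theorem.
For this, observe that $(1,1,1,1)$ is the only quadruple all of whose
triples are excluded. Let $n',N',C_1$ and $\WW_1^+$ be the objects
$n,N,C$ and $\WW^+$ for ${\bf m}'$.

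Let $O\subset X_{\bf m}$ consist of the classes in which
$c_1,...,c_{r-1}$ are connected. The group $C$ acts simply transitively
on the possible pairs $(c_1\cdots c_{r-1},c_r)$. Fixing one such pair
gives a $P_{r-1}$-equivariant bijection
$$O\cong Y_{{\bf m}'} .$$
In particular $1<|O|=(n')^{r-2}<N$. By induction, the group which
$P_{r-1}$ induces on $O$ contains $\WW_1^+$.

For $i<j\leq r-1$, let $R_{ij}$ be the normal closure of $\tau_{ij}$ in
$P_{r-1}$. By lemma \ref{t6.2}, it acts nontrivially on
$X_{{\bf m}'}$. So it induces there a group which contains $\Alt(N')$.
By normality, its image in $\Sym(O)$ contains
$$[\Alt(N'),(C_1)^{N'}_0]=(C_1)^{N'}_0,$$
and hence it contains $\WW^+_1$. The same equality shows that
$\WW^+_1$ is perfect. The intersection of two normal subgroups contains
their commutator. Therefore the image in $\Sym(O)$ of
$$R:=\bigcap_{i<j\leq r-1}R_{ij}$$
still contains $\WW^+_1$.

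Consider a tuple whose class is not in $O$. Then there are
$i<j\leq r-1$ such that $c_i$ and $c_j$ are supported in different
orbits of the group $\langle c_1,...,c_{r-1}\rangle$. A braid in
$P_{r-1}$ only conjugates each cycle within this group. So $\tau_{ij}$
fixes the whole $P_{r-1}$-orbit of the tuple, and hence $R_{ij}$ fixes
it, too.

Thus $R$ is transitive on $O$ and fixes $X_{\bf m}-O$ pointwise. By
proposition \ref{t6.4} and theorem \ref{t2.2} (b), the group
$\overline G_{\bf m}$ is 2-transitive.

The group $\WW_1^+$ contains two elements of different prime orders
with disjoint supports. For the first one, take a 3-cycle in
$\Alt(N')$. If $N'\geq7$, take for the second one a product of two
transpositions of four other fibers. Otherwise $N'=n'\in\{5,6\}$. Then
take an element $(d,d^{-1})$ on two other fibers, where $d\in C_1$ has
order 5 or 2.

The product of these two elements, extended by the identity outside of
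$O$, lies in $\overline G_{\bf m}$ and has no regular cycle. So theorem
\ref{t2.2} (a) applies. Among the groups listed there, only the
alternating and symmetric groups in their natural actions are
2-transitive. Hence $\overline G_{\bf m}\supset\Alt(N)$. This proves
\eqref{6.1} and the theorem.
\hfill$\Box$

\end{document}
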